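\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cI{\mathcal{I}}
\def\cB{\mathcal{B}}
\def\fU{\mathfrak{U}}
\def\fp{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fj{\mathfrak{j}}
\def\tE{\widetilde{E}}
\def\tx{\tilde{x}}
\def\re{\operatorname{Re}}
\def\Id{\operatorname{Id}}
\newcommand{\Span}[1]{\left< #1 \right>}

\begin{document}

\title[Hypersurfaces with ordinary singularities]{Determinantal representations of hyperbolic hypersurfaces with ordinary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
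We prove the generalized Lax conjecture for all hyperbolic hypersurfaces whose real singular points are ordinary. The degree, the dimension and the multiplicities are arbitrary, and the hypersurface may contain lines. For such a hypersurface a multiple of the defining form has a definite self-adjoint determinantal representation which is positive semidefinite exactly on the hyperbolicity cone. In particular this holds for all nodal hyperbolic hypersurfaces, among them nodal cubics in any number of variables. The conjecture is false in general, and it follows that its counterexamples lie in a set of codimension at least three in the space of forms.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with definite determinantal representations of singular real hypersurfaces. A form $F$ on a real vector space $V$ is \textit{hyperbolic} with respect to $e\in V$ if $F(e)\neq0$ and $t\mapsto F(x-te)$ has only real roots for every $x\in V$. The points $x$ for which these roots are nonnegative make up the \textit{hyperbolicity cone} $\Lambda(F)$. A real singular point of the hypersurface $F=0$ is \textit{ordinary} if its projectivized tangent cone has no real singular point. An ordinary double point is a node. Our main aim is the following result.

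\begin{theorem}\label{main}
Let $F$ be hyperbolic with respect to $e$ and suppose that every real singular point of the projective hypersurface $F=0$ is ordinary. Then there is a self-adjoint matrix $U$ of linear forms such that
\begin{itemize}
\item $U(e)$ is positive definite,
\item $F$ divides $\det U$,
\item $\Lambda(F)=\{x\in V:\ U(x)\geq0\}$.
\end{itemize}
\end{theorem}

A cone of the last form is called \textit{spectrahedral}. Our second aim is to show that the construction of $U$ is a local problem. We attach an ideal to each boundary point of the cone, in a way that stays under control as the point approaches a singularity. It is then enough to satisfy a positivity condition at each complex point of a blow-up separately.

The subject begins with plane curves. Their definite representations were classified by Vinnikov \cite{vinnikov}, and Helton and Vinnikov \cite{HV} proved that every hyperbolic curve has one, which settled a conjecture of Lax \cite{LPR}. Buckley and Ko\v sir \cite{BK} made the first step beyond curves: a smooth real cubic surface has a definite representation exactly when its real part is disconnected, that is, when it is hyperbolic. Br\"and\'en \cite{branden} showed that in general not even a power of a hyperbolic form has a definite representation. The generalized Lax conjecture asked only that $\Lambda(F)$ be spectrahedral. It was confirmed for special families, for instance in \cite{amini,branden2}, and for cubics in five variables by Netzer \cite{netzer}. Kummer and Netzer \cite{KN} recently reported a proof for all forms without real singular points. On the other hand, a counterexample was given in \cite{openai}.

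Our motivation is the question left by the last two results: which singularities are compatible with a linear matrix inequality? As far as we know, Theorem~\ref{main} is the first answer valid in all degrees and dimensions. It does not decide what happens at singular points which are not ordinary, and it gives no bound on the size of $U$.

We take the overall strategy from \cite{KN}. It consists in using Hermitian biforms on the complex hypersurface, separating nonreal points from the cone, gluing by the Stone--Weierstrass theorem and applying the theorem of Catlin and D'Angelo \cite{CD}. The proof in \cite{KN} rests on uniform positive curvature of the boundary and on the absence of lines, and both are lost at singular points. For instance, any two real nodes of a hyperbolic cubic are joined by a segment in the boundary. The new ingredients are the ideals of Section~4 and the kernels of Section~5. The use of valuation rings to obtain uniform sums of squares follows Scheiderer \cite{scheiderer}, and testing positivity on the fibres of an ideal is in the spirit of \cite{BSS}.

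The paper is arranged as follows. Section~2 describes the lines on the hypersurface that meet the cone. Section~3 translates determinantal representations into kernels on a blow-up. In Section~4 we introduce the ideals, and in Section~5 we construct kernels that are positive at a given point. Section~6 contains the proof of Theorem~\ref{main}, two corollaries and an example.

\section{Projective geometry of the lines meeting the cone}

Let $F$ be hyperbolic of degree $d$ with $F(e)=1$. Write $\Lambda=\Lambda(F)$ and let $X$ be the complex projective hypersurface $F=0$. By \cite{garding}, $\Lambda$ is convex and $F$ is hyperbolic with respect to each of its interior points. Hurwitz's theorem then gives
\begin{equation}\label{hurwitz}
\mbox{for $x\in\Lambda$, $y\in V$, the polynomial $F(y+tx)$ is real-rooted or zero.}
\end{equation}
The same is true of $\partial_eF$, which is hyperbolic with a cone containing $\Lambda$.

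\begin{theorem}\cite{HV,LPR}\label{hv}
On every subspace of dimension at most $3$ containing $e$ there is a real symmetric matrix $T$ of linear forms with $T(e)=\Id$ and $F=\det T$. On this subspace $\Lambda$ is given by $T\geq0$.
\end{theorem}

For a real zero $s\neq0$ of multiplicity $\mu\geq1$ write
$$F(s+v)=F_s(v)+F_s^+(v)+\cdots,$$
where the terms have degrees $\mu,\mu+1,\ldots$ in $v$. Then $F_s$ is a form on $V/\RR s$ and defines the tangent cone. The next lemma is essentially known, see \cite{ABG} and \cite{NS}.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] $F_s$ is hyperbolic with respect to $e$ and $\Lambda\subset\Lambda(F_s)$.
\item[(b)] If $v\in\Lambda$ and $F_s(v)=0$, then $F$ vanishes on $\Span{s,v}$.
\item[(c)] Let $s\in\Lambda$ and $F_s(v)=0\neq\partial_eF_s(v)$. Then $\kappa=-F_s^+(v)/\partial_eF_s(v)$ is nonnegative, and it is zero if and only if $F$ vanishes on $\Span{s,v}$. If $\kappa=0$ and $v\in\Lambda(F_s)$, then $s+\rho v\in\Lambda$ for small $\rho>0$.
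\end{enumerate}
\end{lemma}

\begin{proof}
Take $T$ on $\Span{e,s,v}$ and write
$$T(s)=\begin{pmatrix}0&0\\0&T_0\end{pmatrix},\qquad T(v)=\begin{pmatrix}C_0&C_1\\C_1^t&C_2\end{pmatrix}$$
with $T_0$ invertible. The size $m$ of $C_0$ is the order of $F(s+\rho e)$ at $\rho=0$, so it does not depend on $v$. We have
\begin{equation}\label{schur}
F(s+\rho v)=\rho^m\det(T_0+\rho C_2)\det\left(C_0-\rho C_1T_0^{-1}C_1^t+O(\rho^2)\right).
\end{equation}
Hence $m=\mu$ and $F_s(v+te)=\det T_0\det(C_0+t\Id)$, which gives (a). If $T(v)\geq0$, a kernel vector of $C_0$ is killed by $T(v)$ and $T(s)$, which gives (b).

In (c) we have $T_0>0$ and the kernel of $C_0$ is spanned by a unit vector $u$. By (\ref{schur}), $\kappa=u^tC_1T_0^{-1}C_1^tu$. So $\kappa\geq0$, and $\kappa=0$ means that $u$ is killed by $T(v)$ and $T(s)$. If in addition $C_0\geq0$, then $T(s+\rho v)$ is positive definite on $u^\perp$ for small $\rho>0$.
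\end{proof}

From now on all real singular points are ordinary. Theorem~\ref{main} is clear for $d=1$ and follows from Theorem~\ref{hv} for $\dim V\leq3$. If $s$ is a real point of multiplicity $d\geq2$, we replace $V$ by $V/\RR s$. So we assume that $d\geq2$, $\dim V\geq4$ and all real points have multiplicity less than $d$. Then $\Lambda$ is pointed. We denote by $K$ the boundary of a compact base of $\Lambda$. The forms $F$ and $F_s$ are squarefree, since a multiple factor would give non-ordinary real singular points.

Ordinary points are isolated among the real singular points, so their number is finite. Let $\pi:Y\to X$ be the blow-up of these points and $D_s=\pi^{-1}(s)$. Near a point of $D_s$ we use a \textit{chart}
\begin{equation}\label{chart}
\pi(z)=s+\rho c,\qquad t(c)=0,\quad\rho(c)=1,
\end{equation}
where $t$ and $\rho$ are real linear forms with $t(s)=1$ and $\rho(s)=0$. Here the coordinate $\rho$ is the value of the form $\rho$ at $\pi(z)$. The equation of $Y$ is $\widetilde F(\rho,c)=\rho^{-\mu}F(s+\rho c)=0$, and $\rho$ generates the ideal of $D_s$. Away from the divisors $D_s$ we use the same notation with $s=0$, $t=0$, $\rho=1$ and $\widetilde F=F$.

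The real points of $Y$ are smooth. The \textit{normal} $\ell_z=dF/\partial_eF$ is regular at each of them, and on $D_s$ it equals $dF_s/\partial_eF_s$. It is nonnegative on $\Lambda$ by Lemma~\ref{local}(a).

A \textit{contact line} is a two-dimensional subspace $E\subset V$ with $F|_E=0$ and $\Lambda\cap E\neq0$. We write $\tE\cong\PP^1$ for its complex strict transform.

\begin{proposition}\label{lines}
Let $E$ be a contact line.
\begin{enumerate}
\item[(a)] The singular points $s_1,\ldots,s_k$ of $X$ on $E$ are real and $k\geq2$. Thus there are finitely many contact lines, and the tangent cones at the real singular points have none.
\item[(b)] $\Lambda\cap E$ is either the ray of a singular point, or it is spanned by two singular points and contains no other. In the second case we call $E$ an {\rm edge}.
\item[(c)] The normal has a constant value $\ell_E$ on $\tE$, and $\Lambda\cap\ker\ell_E=\Lambda\cap E$.
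\item[(d)] The curves $\tE$ are pairwise disjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The binary form $A=\partial_eF|_E$ is nonzero because $E$ has smooth real points. By (\ref{hurwitz}) its roots are real. Let $s\in E$ have multiplicity $\mu$ and let $E=\Span{s,c}$. Then $c$ is a smooth zero of $F_s$, so $A(s+\rho c)=\rho^{\mu-1}\partial_eF_s(c)+\cdots$ has order exactly $\mu-1$. Thus the numbers $\mu-1$ add up to $d-1$, which forces $k\geq2$. For a form of degree at least $2$ without real singular points the same count is a contradiction.

(b) Near a smooth point of $\partial\Lambda$ the real zero set coincides with $\partial\Lambda$. So smooth points of $\Lambda\cap E$ are interior to it in $E$. A singular point $s$ is not, because $\Lambda(F_s)$ is pointed in $V/\RR s$.

(c) By (a) the normal is regular on all of $\tE$, hence constant. A point $x\in\Lambda\setminus E$ with $\ell_E(x)=0$ would lie on infinitely many contact lines by Lemma~\ref{local}(b).

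(d) If $\tE$ meets $\widetilde{E'}$ and $E\neq E'$, then $\ell_E=\ell_{E'}$ and $\Lambda\cap E=\Lambda\cap E'$. By (b) the common point of $E$ and $E'$ is singular, and the blow-up separates them.
\end{proof}

For a contact line $E$ choose $W$ with $\ker\ell_E=E\oplus W$, and write the points of $V$ as $y+w+\ell e$ with $y\in E$, $w\in W$, $\ell=\ell_E$. Let $\lambda_j$ be a nonzero linear form in $y$ that vanishes at $s_j$ and is nonnegative on $\Lambda\cap E$. Put
$$\nu_j=w/\lambda_j.$$
At $z_0\in\tE$ we always use a chart in which $t$ depends on $y$ only and $\rho=\lambda_i$. Here $z_0\in D_{s_i}$ if there is such an $i$, and $i$ is arbitrary otherwise. We write $\nu=\nu_i$.

\begin{proposition}\label{second}
There are real symmetric bilinear forms $P_j$ on $W$, with $P_j$ positive definite unless $\Lambda\cap E\subset\RR s_j$, such that the following holds near each $z_0\in\tE$. The variety $Y$ is smooth, all $\nu_j$ are regular, the entries of $\nu$ generate the ideal of $\tE$, and
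\begin{equation}\label{graph}
\ell=\sum_j\lambda_jP_j(\nu_j,\nu_j)+\rho N(\nu,\nu)\quad\mbox{on }Y.
\end{equation}
Here $N$ is a symmetric matrix of real rational functions, regular at $z_0$ and vanishing on $\tE$.
\end{proposition}

\begin{proof}
Modulo $\ell w$, $\ell^2$ and cubic terms in $w$ we have $F=A(y)\ell-P_y(w,w)$. At a point of multiplicity $\mu$ the form $A$ has order $\mu-1$ and $P_y$ has order at least $\mu-2$. So $P_y/A(y)$ has simple poles and degree $-1$, and equals $\sum_jP_j/\lambda_j(y)$. In the chart put $w=\rho\nu$ and $\ell=\rho l$. Then
$$\widetilde F\equiv\rho^{1-\mu}A\cdot l-\rho^{2-\mu}P_y(\nu,\nu)$$
modulo $l\nu$, $l^2$ and cubic terms in $\nu$, and the coefficient of $l$ is a unit. This proves all claims except definiteness.

The form $F_{s_j}$ has the same expansion, with $P_j/\lambda_j$ in place of $P_y/A$. A point $x\in(\Lambda\cap E)\setminus\RR s_j$ is a smooth boundary point of $\Lambda(F_{s_j})$. Since $F_{s_j}$ has no contact lines, Lemma~\ref{local}(c) applied to $F_{s_j}$ at $x$ gives $P_j(w,w)/\lambda_j(x)>0$ for $w\neq0$.
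\end{proof}

To $x_0\in K$ we assign a subvariety $Z(x_0)\subset Y$ as follows. If $x_0=s$ is singular, $Z(s)$ is the union of $D_s$ and all $\tE$ with $s\in E$. If $x_0$ is a smooth point of an edge $E$, then $Z(x_0)=\tE$. Otherwise $Z(x_0)$ is the point $\pi^{-1}(x_0)$.

\begin{lemma}\label{support}
For every $z_0\in Y$ there is a real linear form $\beta$, vanishing at $\pi(z_0)$, with the following properties.
\begin{enumerate}
\item[(a)] $\beta(x_0)>0$ for all $x_0\in K$ with $z_0\notin Z(x_0)$.
\item[(b)] If $z_0\in D_s$ is the direction $c$, then $\beta(c)=0$, and $\beta$ is positive on every vector of $\Lambda(F_s)\setminus\RR s$ whose direction is not $z_0$.
\end{enumerate}
We can take $\beta=\ell_{z_0}$ if $z_0$ is real and $\beta=\ell_E$ if $z_0\in\tE$.
\end{lemma}

\begin{proof}
For real $z_0$, part (b) follows from Lemma~\ref{local}(a,b) for $F_s$, which has no contact lines. Part (a) then follows from Lemma~\ref{local}(b) for $F$. For $z_0\in\tE$ use Proposition~\ref{lines}(c).

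Let $z_0$ be nonreal and on no $\tE$. If $\pi(z_0)$ is nonreal, the plane spanned by its real and imaginary parts meets $\Lambda$ only in $0$. Otherwise it would be a contact line by (\ref{hurwitz}). Choose $\beta$ zero on this plane and positive on $\Lambda\setminus0$. If $z_0\in D_s$, do the same for $F_s$ and $c$.
\end{proof}

\section{Determinantal representations versus kernels}

Fix a real embedding $Y\subset\PP^N$ with complex homogeneous coordinate ring $S$. A \textit{kernel} of degree $k$ is an element $B(z,z')$ of $V^*\otimes S_k\otimes S_k$. We write $B_x$ for its value on a vector $x$. It is \textit{self-adjoint} if it equals $B^*(z,z')=\overline{B(\bar z',\bar z)}$.

\begin{definition}{\rm A kernel $B$ is \textit{admissible} if for all $z,z'\in Y$ and all contact lines $E$:
\begin{itemize}
\item[(K1)] $B(z,z')$ vanishes at $\pi(z)$ and at $\pi(z')$;
\item[(K2)] $B(z,z')$ vanishes on $E$ if $z\in\tE$ or $z'\in\tE$;
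\item[(K3)] $B(z,z')$ is a multiple of $\ell_E$ if $z\in\tE$ and $z'\in\tE$.
\end{itemize}}
\end{definition}

Admissibility is preserved by sums, by $B\mapsto B^*$ and by multiplication with biforms. We raise degrees freely by multiplying with $z\cdot z'=\sum z_iz_i'$.

\begin{proposition}\label{pencil}
Let $B$ be a self-adjoint admissible kernel with $B(z,\bar z)\neq0$ for all $z\in Y$. Suppose that for all $x$ in a dense subset of $K$ we have $B_x=\sum_af_a(z)\bar f_a(z')$ with $f_a\in S_k$. Then the conclusion of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
Let $m$ be a real basis of $S_k$, written as a column. There is a unique matrix $U(x)$ with $B_x=m(z')^tU(x)m(z)$. It is linear in $x$ and self-adjoint. It is positive semidefinite on a dense subset of $K$, hence on $\Lambda$. So $B(z,\bar z)$ is a nonzero form that is nonnegative on $\Lambda$, and therefore positive at $e$.

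If $p\notin\Lambda$, the segment from $e$ to $p$ crosses $\partial\Lambda$ in a multiple of some $\pi(z)$. By (K1) the form $B(z,\bar z)$ is negative at $p$. Thus $\Lambda=\{U\geq0\}$.

As $e$ is interior, $\ker U(e)$ is killed by all $U(x)$. Restrict $U$ to its orthogonal complement. Since $U(\pi(z))m(z)=0$ by (K1) and $m(z)\notin\ker U(e)$, the determinant of the restriction vanishes on $X$.
\end{proof}

\section{Kernels and ideals of boundary points}

The degree in Proposition~\ref{pencil} must not depend on $x$, so we treat all boundary points at once. Let $K^\circ$ be the set of smooth points of $K$ lying on no edge. It is dense in $K$. Let $\cB$ be the ring of bounded complex functions on $K^\circ$. We denote by $x$ the variable point of $K^\circ$, and by $\tx$ a real unit vector representing $\pi^{-1}(x)$.

For an ultrafilter $\fU$ on $K^\circ$, let $O$ be the quotient of $\cB$ by the functions vanishing on a member of $\fU$. It is a valuation ring, and the limit along $\fU$ is its residue map onto $\CC$. We write $a\lesssim b$ for $a\in bO$, and $a\asymp b$ if also $b\lesssim a$. The limits of $x$ and $\tx$ are $x_0\in K$ and $\tx_0\in Y$.

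By a \textit{face} we mean a singular point $s\in K$ or an edge. For each such $s$ fix a linear form $\ell_s$ on $V/\RR s$ that is positive on $\Lambda(F_s)\setminus0$. Then $\ell_s(x)\asymp|x-s|$. For each $x$ choose a face $\Phi$ with the least value $\ell_\Phi(x)$, and call this value $\gamma$. It is positive. Let $J_s$ and $J_E$ be the ideals of $Z(s)$ and $\tE$ in $S$. Put
$$\cM=J_s+\sqrt\gamma\,S$$
if $\Phi=s$, and
$$\cM=\sqrt{|x-s'|}\,J_s+\sqrt{|x-s|}\,J_{s'}+\sqrt{|x-s||x-s'|}\,J_E+\sqrt\gamma\,S$$
if $\Phi$ is the edge $E$ with ends $s,s'$. If there are no faces, put $\gamma=1$ and $\cM=S$.

We regard $\cM$ as an ideal of $\cB\otimes S$. More precisely, fix $k_0\geq1$ such that all $J_s$ and $J_E$ are generated in degrees at most $k_0$. Let $\eta_1,\ldots,\eta_m$ list real bases of the degree $k_0$ parts of the summands, multiplied by the displayed weights and padded with zeros. Let $\cM$ be the ideal they generate. For a form $f$ of degree $k$ put $Rf=f-f(\tx)(z\cdot\tx)^k$, and define
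$$\xi_a=R\eta_a,\qquad\cI=(\xi_1,\ldots,\xi_m).$$

Fix $\fU$. If $x_0=s$ is singular, put $r=|x-s|$. The limit $c_0$ of $(x-s)/r$ then lies in $\Lambda(F_s)\setminus\RR s$ and has direction $\tx_0$. There are three cases.

\smallskip
(I) \textit{$x_0$ is smooth and on no edge.} Then $\gamma\asymp1$.

(II) \textit{$x_0=s$ is singular and $\tx_0$ is on no $\tE$.} Then $\Phi$ contains $s$, and $\gamma\asymp r$ by Lemma~\ref{support}(b).

(III) \textit{$\tx_0\in\tE$.} Then $E$ is an edge, by Proposition~\ref{lines}(b) or Lemma~\ref{local}(c). Name its ends $s_1,s_2$ so that $0<\lambda_1(x)\leq\lambda_2(x)$, and put
$$\sigma=\lambda_1(x),\qquad\theta=|w(x)|/\sigma.$$
Then $\theta$ has limit $0$, $|x-s_1|\asymp\sigma$, and $|x-s_2|\asymp\lambda_j(x)\asymp1$ for $j\geq2$. By (\ref{graph}),
\begin{equation}\label{height}
\ell_E(x)-\sum_j\frac{P_j(w(x),w(x))}{\lambda_j(x)}\lesssim\sigma\theta^3,\qquad\ell_E(x)\asymp\sigma\theta^2.
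\end{equation}
By Lemma~\ref{support}, the forms of all other faces have values $\gtrsim\sigma$. So $\Phi=E$ and $\gamma\asymp\sigma\theta^2$.
\smallskip

For $z_0\in Y$ let $\cO$ be the local ring of $Y$ over $O$ at $z_0$. It consists of the quotients of forms in $O\otimes S$ of equal degree whose denominator has nonzero limit at $z_0$. We keep the letters $\cM,\cI,J_s,J_E$ for the ideals generated in $\cO$. Let $\fp\subset\cO$ be the ideal of the point $\tx$. It is the unit ideal if $z_0\neq\tx_0$. If $z_0=\tx_0$, it is generated by the differences $u-u(\tx)$, where $u$ runs over local coordinates.

\begin{lemma}\label{ideals}
We have $\eta_a(\tx)\lesssim\sqrt\gamma$ for all $a$, and $\cI=\cM\cap\fp$ in $\cO$. Moreover:
\begin{enumerate}
\item[(a)] If $z_0\notin Z(x_0)$, then $\cI=\cO$. In case {\rm(I)}, $\cI=\fp$.
\item[(b)] Let $x_0=s$ be singular, and in case {\rm(III)} let $z_0\notin\tE$. Then $\cM=J_s+\sqrt r\,\cO$.
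\item[(c)] In case {\rm(III)} let $z_0\in\tE$. Then $\cM$ is generated by $\sqrt\gamma$ and the entries of all $\sqrt{\lambda_j(x)}\,\nu_j$, and $\cI$ is generated by the entries of all
$$\zeta_j=\sqrt{\lambda_j(x)}\,\left(\nu_j-\nu_j(x)\right).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is read off from the weights, and so is the fact that $\cM=\cO$ in (a). Along $\tE$ the ideal $J_E$ is generated by all $\nu_j$, and $J_{s_i}$, $i=1,2$, by the $\nu_j$ with $j\neq i$. Indeed, at the point of $D_{s_i}$ these are unit multiples of $\rho\nu$. This gives the description of $\cM$ in (c).

The bound on $\eta_a(\tx)$ is trivial in case (I). In case (II) it holds because the elements of $J_s$ have values $\lesssim r$ at $\tx$. In case (III) it follows from $|w(x)|/\sqrt{\lambda_j(x)}\lesssim\sqrt\sigma\,\theta$. Consequently $\cI\subset\cM\cap\fp$ and $\cM=\cI+\sqrt\gamma\,\cO$. Also $\sqrt\gamma\,\fp\subset\cI$, since $RS_{k_0}$ generates $\fp$. Hence $\cI=\cM\cap\fp$, and (a) follows.

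In (c) we now have $\cI=(\zeta)+\sqrt\gamma\,\fp$. Put $\tau=\lambda_2(x)\lambda_1-\lambda_1(x)\lambda_2$. From $\lambda_1\nu_1=\lambda_2\nu_2$ we get
$$\lambda_1\left(\nu_1-\nu_1(x)\right)-\lambda_2\left(\nu_2-\nu_2(x)\right)=-\frac{\tau\,w(x)}{\lambda_1(x)\lambda_2(x)}.$$
Multiplication by $\sqrt\sigma$ shows that $\sqrt\gamma\,\tau\in(\zeta)$. The entries of $\sqrt\gamma\,(\nu-\nu(x))$ lie in $(\zeta)$ as well. If $z_0\neq\tx_0$, then $\tau$ is a unit. If $z_0=\tx_0$, then $\tau$ and $\nu-\nu(x)$ generate $\fp$. In both cases $\sqrt\gamma\,\fp\subset(\zeta)$.
\end{proof}

\begin{proposition}\label{member}
For every admissible kernel $B$ of degree $k\geq k_0$ there is a matrix $D$ of biforms with coefficients in $\cB$ such that
\begin{equation}\label{gram}
B_x(z,z')=\xi(z)^tD(z,z')\,\xi(z')\quad\mbox{on }Y\times Y.
\end{equation}
\end{proposition}

\begin{proof}
It is enough to find $D$ over each ring $O$. Then every ultrafilter contains a set on which $D$ exists with bounded coefficients, and finitely many of these sets cover $K^\circ$.

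We first show that $B_x\in\cM_k\otimes\cM_k$. This is trivial in case (I). By (K1) and (K2), $B_s$ vanishes on $Z(s)\times Y$ and $Y\times Z(s)$, so $B_s\in J_s\otimes J_s$. In case (II) it remains to note that the coefficients of $B_{x-s}$ are $\lesssim\gamma$. In case (III) write
$$x=a_1s_1+a_2s_2+w(x)+\gamma e,\qquad a_1\lesssim1,\quad a_2\lesssim\sigma.$$
Only the term $w(x)$ needs attention. For $w\in W$ the biform $B_w$ vanishes on $\tE\times\tE$ by (K3), so it lies in $J_E\otimes S+S\otimes J_E$. Since $|w(x)|\asymp\sqrt\sigma\sqrt\gamma$, the claim follows.

By (K1), $B_x=(R\otimes R)B_x$. So it suffices to check that $R\cM_k\subset\cI_k$. For a form $g$, the difference $R(g\eta_a)-g\xi_a$ is $\eta_a(\tx)$ times a form vanishing at $\tx$. Such a form lies in the ideal generated by the linear forms $Rz_i$, hence in the one generated by $RS_{k_0}$. As $\eta_a(\tx)\lesssim\sqrt\gamma$, the difference lies in $\cI$.
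\end{proof}

A \textit{syzygy} is a vector $g$ of forms of equal degree over $\cB$ with $g^t\xi=0$ on $Y$. Let $\Theta$ be the space of triples $(\fU,z,v)$, where $z\in Y$ and $v\in\CC^m$ is a unit vector. With the Stone--\v Cech topology on the ultrafilters, $\Theta$ is compact. Let $\Omega\subset\Theta$ be the closed subset on which $\lim_\fU g(z)^tv=0$ for all syzygies $g$. For $B$ as in (\ref{gram}) define the continuous function
$$Q_B(\fU,z,v)=\lim_\fU\ v^tD(z,\bar z)\,\bar v,\qquad|z|=1,$$
on $\Omega$. We call $B$ \textit{positive at} $z_0$ if $\re Q_B>0$ at all points of $\Omega$ with $z=z_0$.

This notion is local. Fix $\fU$, and let $\cO_2$ be the local ring of $Y\times Y$ over $O$ at $(z_0,\bar z_0)$. A prime on a function or an ideal means that it is taken in the second variable. We call an element of $\cI\cI'\subset\cO_2$ \textit{negligible} if it lies in $\cI\cI'$ times the maximal ideal.

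\begin{lemma}\label{test}
$Q_B$ does not depend on the choice of $D$. Suppose that for every $\fU$ there are generators $\zeta_a$ of $\cI\subset\cO$ with real coefficients such that, up to a negligible term,
$$B_x=\sum H_{ab}\,\zeta_a\zeta_b'.$$
If the residue of the matrix $H$ always has positive definite Hermitian part, then $B$ is positive at $z_0$.
\end{lemma}

\begin{proof}
We dehomogenize by the same coordinate in both variables. A relation among the $\xi_a$ in $\cO$ becomes a syzygy after clearing denominators and extending by zero from a member of $\fU$. So the vectors $v$ with $(\fU,z_0,v)\in\Omega$ correspond, up to scale, to the nonzero linear functionals on the fibre $\cI\otimes_\cO\CC$.

Ideals of $\cO$ are torsion-free over the valuation ring $O$, hence flat. Therefore $\cI\cI'$ is the localization of $\cI\otimes_O\cI'$, and its quotient by the negligible elements is the tensor product of the two fibres. Up to a positive factor, $Q_B$ is the value of $v\otimes\bar v$ on the class of $B_x$. This value is $\sum H_{ab}\,v(\zeta_a)\overline{v(\zeta_b)}$.
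\end{proof}

\section{Positive kernels}

We need a way to interpolate at two points of a chart (\ref{chart}). Let $g(\rho,c)$ be a real rational function that is regular at $z_0$. Choose divided differences
$$g'-g=g_0\,(\rho'-\rho)+g_1(c'-c),$$
where the scalar $g_0$ and the linear form $g_1$ are real and regular at $(z_0,\bar z_0)$. In a chart with $s=0$ take $g_0=0$. Define a linear form $L[g]$ by
\begin{equation}\label{interp}
L[g]_x=g\,\rho(x)+g_1\bigl(x-t(x)s-\rho(x)c\bigr)+g_0\,\rho'\bigl(\rho(x)-\rho\,t(x)\bigr).
\end{equation}
Its values at $\pi(z)$, $\pi(z')$ and $s$ are $\rho g$, $\rho'g'$ and $-g_0\rho\rho'$, respectively.

\begin{proposition}\label{positive}
For every $z_0\in Y$ there is an admissible kernel that is positive at $z_0$.
\end{proposition}

\begin{proof}
It suffices to find a rational $B$ that is regular at $(z_0,\bar z_0)$, satisfies (K1)--(K3) in a Zariski neighbourhood, and passes the test of Lemma~\ref{test}. We then multiply it by a biform that clears the denominators, vanishes outside the neighbourhood and is positive at $(z_0,\bar z_0)$.

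In all cases $B(z_0,\bar z_0)$ will be the form $\beta$ of Lemma~\ref{support}. By Lemma~\ref{ideals}(a), this settles all $\fU$ with $z_0\notin Z(x_0)$.

When $z_0=\tx_0$ we write $R$ and $R'$ for the operators $f\mapsto f-f(\tx,z')$ and $f\mapsto f-f(z,\tx)$ on $\cO_2$. We have $R(gf)=g\,Rf+f(\tx,z')\,Rg$, and $B_x=RR'B_x$ by (K1).

\smallskip
\textit{Step 1: $z_0$ lies on no $\tE$.}
If $\pi(z_0)$ is nonreal, then $\pi(z)$ and $\pi(z')$ are independent near $(z_0,\bar z_0)$. So $\beta$ extends to a regular solution of (K1). No $Z(x_0)$ contains $z_0$, and we are done.

If $z_0\in D_s$ is nonreal, then $s,c,c'$ are independent. So $\beta$ extends to a regular $B$ with $B_s=\rho\rho'$, $B_c=-\rho'$ and $B_{c'}=-\rho$. It satisfies (K1).

If $z_0$ is real, let $B$ be the constant multiple of $L[\widetilde F]$ with $B(z_0,z_0)=\ell_{z_0}$. It satisfies (K1). If $z_0\in D_s$ with $s\in K$, then $B_s=\kappa\rho\rho'$, where $\kappa(z_0,z_0)=-F_s^+(c)/\partial_eF_s(c)$ is positive by Lemma~\ref{local}(c).

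Three kinds of $\fU$ remain to be tested.

(i) Let $z_0=\tx_0$ in case (I). Choose local coordinates $u$ and put $\delta=u-u(\tx)$. These generate $\cI$, and $B_x=RR'B_x=\sum H_{ab}\delta_a\delta_b'$. The residue of $H$ is the real matrix of mixed derivatives of $B_{x_0}$. Its quadratic form is the quadratic part of $B_{x_0}(z,z)$, hence of $\ell_z(x_0)$. This is the second fundamental form of $\partial\Lambda$ at $x_0$. It is positive definite by Lemma~\ref{local}(c), as $x_0$ is on no contact line.

(ii) Let $x_0=s$ and $z_0\in D_s\setminus\{\tx_0\}$. Then $\cI=(\rho,\sqrt r)$. Up to a negligible term,
$$B_x=B_s+B_{x-s}=\kappa\rho\rho'+r\beta(c_0),$$
with $\kappa=1$ for nonreal $z_0$. Here $\beta(c_0)>0$ by Lemma~\ref{support}(b).

(iii) Let $z_0=\tx_0$ in case (II). Choose the sign of $\rho$ so that $r_1=\rho(\tx)>0$. Then $r_1\asymp r$, and up to a positive unit $x=s+r_1c(\tx)$. Take local coordinates $(\rho,u)$ and put $\delta=u-u(\tx)$. Then $\cI=(\rho-r_1,\sqrt{r_1}\,\delta)$. Apply $RR'$ to $\kappa\rho\rho'+r_1B_{c(\tx)}$. Since $r_1\fp\subset\sqrt{r_1}\,\cI$, the result is
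$$\kappa\,(\rho-r_1)(\rho'-r_1)+r_1\sum H_{ab}\delta_a\delta_b'$$
up to a negligible term. The matrix $H$ is the one that (i) attaches to the restriction of $B$ to $D_s\times D_s$ and to the boundary point $\tx_0$ of $\Lambda(F_s)$. Its symmetric part is positive definite, because $F_s$ has no contact lines.

\smallskip
\textit{Step 2: $z_0\in\tE$.}
With $N$ from (\ref{graph}), put $G_x=\rho(x)(N+N')-L[N]_x$, where $L$ is applied to each entry. Define
\begin{eqnarray*}
B_x&=&\ell_E(x)+\sum_j\Bigl(\lambda_j(x)P_j(\nu_j,\nu_j')-P_j\bigl(w(x),\nu_j+\nu_j'\bigr)\Bigr)\\
&&-\,N(w(x),\nu)-N'(w(x),\nu')+G_x(\nu,\nu').
\end{eqnarray*}
At $x=\pi(z)$ the first line equals $\rho N(\nu,\nu)$ by (\ref{graph}). There $G_x=\rho N'$, so the second line equals $-\rho N(\nu,\nu)$. The same cancellation occurs at $\pi(z')$, where $G_x=\rho'N$. Thus (K1) holds. Conditions (K2) and (K3) for $E$ are visible from the formula, and $B=\ell_E$ on $\tE\times\tE$. By Proposition~\ref{lines}(d) no other contact line has to be considered.

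Let $\fj=J_E+J_E'\subset\cO_2$ be the ideal of $\tE\times\tE$. For distinct $z,z'\in\tE$ the form $L[N]$ vanishes at $\pi(z)$ and $\pi(z')$, hence on $E$. So $L[N]_y$ has entries in $\fj$ for all $y\in E$. Taking $y=s$ shows that the coefficients $g_0$ in (\ref{interp}) lie in $\fj$ too. Therefore the entries of $G_x$ lie in
\begin{equation}\label{G}
\rho(x)\,\fj+\rho\rho'\,\fj+\bigl(|w(x)|+|\ell_E(x)|\bigr)\cO_2.
\end{equation}
We shall use that $\rho\nu=\lambda_j\nu_j$ for all $j$. Two kinds of $\fU$ remain to be tested.

(iv) Let $x_0=s_i\in E$ and $\tx_0\notin\tE$. By Lemma~\ref{ideals}(b), $\cI$ is generated by $\sqrt r$ and the $\nu_j$ with $j\neq i$. So $\rho\nu$ has entries in $\cI$, and so does $\nu$ unless $\rho(s_i)=0$. By (\ref{G}) the term $G_{s_i}(\nu,\nu')$ is negligible. Up to a negligible term,
$$B_x=\sum_{j\neq i}\lambda_j(s_i)P_j(\nu_j,\nu_j')+r\,\ell_E(c_0).$$
The forms $\lambda_j(s_i)P_j$ are positive definite by Proposition~\ref{second}, and $\ell_E(c_0)>0$ by Lemma~\ref{support}(b).

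(v) Let $\tx_0\in\tE$, so that we are in case (III). Completing the squares gives
$$B_x=\sum_jP_j(\zeta_j,\zeta_j')+\varepsilon,$$
where $\varepsilon$ is the sum of the difference in (\ref{height}) and the second line of $B_x$. All $P_j$ are positive definite and the $\zeta_j$ generate $\cI$. It remains to show that $\varepsilon$ is negligible.

Put $\fa=J_E+\theta\cO$, a proper ideal of $\cO$. We claim that
\begin{equation}\label{eps}
\varepsilon\in(\fa+\fa')\,\cM\cM'.
\end{equation}
By Lemma~\ref{ideals}(c), $\cM$ contains $\sqrt\gamma$ and the entries of $\sqrt{\rho(x)}\,\nu$, $\sqrt\sigma\,\nu$ and $\rho\nu=\lambda_2\nu_2$. The difference in (\ref{height}) is $\lesssim\theta\gamma$. The term $N(w(x),\nu)$ lies in $J_E\cM\cM'$ because $|w(x)|\asymp\sqrt\sigma\sqrt\gamma$, and $N'(w(x),\nu')$ is treated in the same way. For $G_x(\nu,\nu')$ use (\ref{G}) and $|w(x)|+\ell_E(x)\lesssim\theta\sigma$. This proves (\ref{eps}).

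If $z_0\neq\tx_0$, then $\cM=\cI$ and we are done. Let $z_0=\tx_0$. Then $\varepsilon=RR'\varepsilon$. The operator $R$ is linear over functions of $z'$, and it maps $\cM\cO_2$ into $\cI\cO_2$ by Lemma~\ref{ideals}. It also maps $\fa\cM\cO_2$ into $\fa\cI\cO_2$. Indeed, let $g\in\fa\cO_2$ and $f\in\cM$. Then
$$R(gf)=g\,Rf+f(\tx)\,Rg,$$
where $Rf\in\cI$, $f(\tx)\lesssim\sqrt\gamma$, and $Rg$ lies in the ideal generated by $\nu-\nu(x)$ and $\theta\fp$. Since $\sqrt\gamma\asymp\theta\sqrt\sigma$, both $\sqrt\gamma\,(\nu-\nu(x))$ and $\sqrt\gamma\,\theta\fp$ lie in $\theta\cI$. The same holds for $R'$. So (\ref{eps}) gives $\varepsilon\in(\fa+\fa')\,\cI\cI'$, and $\varepsilon$ is negligible.
\end{proof}

\section{Definite determinantal representations}

We use the matrix version of a theorem of Quillen \cite{quillen}.

\begin{theorem}\cite{CD}\label{cd}
Let $D(z,\bar z)$ be a Hermitian matrix of biforms of bidegree $(k,k)$ that is positive definite for all $z\in\CC^{N+1}\setminus0$. Then for some $p$ we have $|z|^{2p}D(z,\bar z)=\sum_a\varphi_a(z)\varphi_a(z)^*$, where the $\varphi_a$ are columns of forms in $z$.
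\end{theorem}

One exponent $p$ serves for any compact family of such matrices. To see this, apply the theorem to $D-\epsilon|z|^{2k}\Id$. The coefficient matrix of $|z|^{2p}D$ is then positive definite. This condition is open in $D$ and is preserved when $p$ increases.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\Omega$ is compact, the set of points of $Y$ at which a given kernel is positive is open. By Proposition~\ref{positive}, $Y$ is covered by the sets belonging to finitely many admissible kernels $B^1,\ldots,B^q$. For a subordinate partition of unity $\phi_i$ we have $\sum\phi_i\re Q_{B^i}>0$ on $\Omega$.

By the Stone--Weierstrass theorem, $\phi_i$ is a uniform limit of real-valued functions $\psi_i(z,\bar z)/|z|^{2l}$ with biforms $\psi_i$ of bidegree $(l,l)$. A close approximation preserves the inequality. Form $\sum\psi_iB^i$ after equalizing the degrees, and let $B$ be its self-adjoint part. Then $B$ is admissible and $Q_B>0$ on $\Omega$. For the principal ultrafilter of a point $x$ this gives $B_x(z,\bar z)>0$ for all $z\neq\tx$. Hence $B(z,\bar z)\neq0$ on $Y$.

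Choose $D$ in (\ref{gram}) Hermitian, and use it to extend $Q_B$ to $\Theta$. The compact set where this extension is not positive misses $\Omega$. So there are syzygies $g_1,\ldots,g_h$ such that at each point of this set some $\lim_\fU g_i(z)^tv$ is nonzero. After equalizing degrees, add to $D$ a large multiple of $\sum g_i(z)\bar g_i(z')^t$. The new matrix is positive on all of $\Theta$. Next add a large multiple of $\sum f_i(z)\bar f_i(z')\Id$, where the $f_i$ are equations of $Y$ in $\PP^N$.

By compactness we obtain Hermitian matrices $D_x$ of bidegree $(k,k)$ with bounded coefficients, and a number $\epsilon>0$, such that
$$D_x(z,\bar z)\geq\epsilon|z|^{2k}\Id\qquad\mbox{for all }x\in K^\circ,\ z\in\CC^{N+1}.$$
The added terms contribute nothing to (\ref{gram}). So $\xi(z)^tD_x\,\xi(z')$ equals $B_x$ times a fixed power of $z\cdot z'$. Apply Theorem~\ref{cd} to the closure of the family $D_x$. Since $\xi$ is real, there is an exponent $p$ such that
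$$(z\cdot z')^pB_x=\sum_a f_a(z)\bar f_a(z'),\qquad f_a=\xi^t\varphi_a,$$
for all $x\in K^\circ$. Proposition~\ref{pencil} completes the proof.
\end{proof}

Up to a change of variables and omitted variables, every hyperbolic cubic has the form $t^3-3|x|^2t+2q(x)$ with $|q|\leq1$ on the unit sphere, see \cite{netzer}.

\begin{corollary}
Let $q$ be a cubic form in any number of variables with $|q|\leq1$ on the unit sphere. Suppose that every point of the sphere with $q=1$ is a nondegenerate maximum. Then the hyperbolicity cone of $t^3-3|x|^2t+2q(x)$ is spectrahedral.
\end{corollary}

\begin{proof}
For $x=ru$ with $|u|=1$ the cubic equals $(t-r)^2(t+2r)-2r^3(1-q(u))$. Its real singular points are the points $(1,u)$ with $q(u)=1$, and they are nodes.
\end{proof}

\begin{corollary}
For $d\geq3$, the hyperbolic forms of degree $d$ whose cone is not spectrahedral lie in a semialgebraic subset of codimension at least $3$ in the space of all forms of degree $d$ on $V$.
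\end{corollary}

\begin{proof}
Let $\dim V=n+1$. Such a form has a real singular point $s$ which is not ordinary. We claim that there is $v\notin\RR s$ in the kernel of the Hessian at $s$ with $F(s+\rho v)=O(\rho^4)$. If $\mu=2$, take a real singular zero $v$ of $F_s$. Then $C_0=0$ in (\ref{schur}). If $\mu\geq3$, take a real zero of the cubic term.

For a fixed flag $\Span{s}\subset\Span{s,v}$, these conditions together with $dF(s)=0$ prescribe the vanishing of $2n+2$ coefficients of $F$. The flags form a manifold of dimension $2n-1$.
\end{proof}

\begin{example}{\rm
Let $t,x_0\in\RR$ and $z_1,z_2\in\CC$, and consider the real cubic fourfold $F=tQ-C=0$ with
$$Q=x_0^2-|z_1|^2-|z_2|^2,\qquad C=x_0^3+8x_0|z_1|^2-9\re z_1^3-5\re(z_1z_2^2).$$
On the sphere $x_0=1$, $Q=0$ put $r=|z_1|$. Then
$$C=(1-r)(1-2r)^2+9\left(r^3-\re z_1^3\right)+5\left(r|z_2|^2-\re(z_1z_2^2)\right)\geq0.$$
Let $e=(2,1,0,0)$, so that $F(e)=1$. On a general line with direction $e$, the form $F$ is positive at the smaller root of $Q$ and negative at the larger one. Hence $F$ is hyperbolic with respect to $e$.

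The cubic $C$ has nine zeros on the sphere. Three have $z_1^3=1$, and six have $8z_1^3=1$ and $z_1z_2^2>0$. The displayed formula shows that all of them are nondegenerate. Each gives a node of $F$, and the only other real singular point is the node $(1,0,0,0)$. A real double point of a hyperbolic cubic lies on the boundary of the cone, and the line through two double points lies on the cubic. So $\Lambda(F)$ has $10$ singular rays and $45$ edges. By Theorem~\ref{main} it is spectrahedral.}
\end{example}

\end{document}
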